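\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\G{\Gamma}
\def\K{\mathbf{K}}
\def\C{\mathbf{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cdc}{B}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\vertex}{V}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf Case~#1.}}
\title{Stability of bicirculants of valency at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A graph $\G$ is unstable if $\G\times\K_2$ has automorphisms outside $\aut(\G)\times\Z_2$. Ahanjideh, Kov\'acs and Kutnar confirmed Wilson's conjecture that nine explicit families account for all non-trivially unstable Rose Window graphs. We determine all unstable bicirculants of valency at most $4$. The connected non-bipartite ones form four families and one sporadic graph on $24$ vertices. The main step is a necessary and sufficient condition for the instability of a Rose Window graph over an arbitrary finite abelian group.
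\end{abstract}
\maketitle

\section{Introduction}

The \emph{canonical double cover} of a finite simple graph $\G$ is the graph $\cdc(\G)=\G\times\K_2$ on $\vertex(\G)\times\Z_2$ in which $(g,0)$ and $(g',1)$ are joined whenever $g$ and $g'$ are adjacent in $\G$. The automorphisms of $\G$ act on the first coordinate. Together with
\[
\beta\colon (g,j)\mapsto(g,j+1)
\]
they generate a copy of $\aut(\G)\times\Z_2$. Following Maru\v{s}i\v{c} et al.~\cite{MSZ}, we call $\G$ \emph{stable} if this is all of $\aut(\cdc(\G))$, and \emph{unstable} if it is not. An unstable graph is \emph{non-trivially unstable} if it is connected and non-bipartite and its vertices have distinct neighborhoods.

Wilson~\cite{W2} conjectured descriptions of the non-trivially unstable members of several classes of graphs. His conjecture on generalized Petersen graphs was proved by Qin, Xia and Zhou~\cite{QXZ}, and his conjectures on toroidal grids by Morris~\cite{M}, who also classified the unstable tetravalent Cayley graphs of abelian groups. The unstable circulants of valency at most $7$ were found by Hujdurovi\'c, Mitrovi\'c and Morris~\cite{HMM2}. Closest to the present work is the theorem of Ahanjideh, Kov\'acs and Kutnar~\cite{AKK} that every non-trivially unstable Rose Window graph lies, up to isomorphism, in one of Wilson's nine families W1--W9.

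Generalized Petersen graphs and Rose Window graphs are special bicirculants of valency $3$ and $4$. Here we settle the stability problem for all bicirculants of these valencies.

\begin{defi}
Let $A$ be a finite abelian group and let $S,Q,T\subseteq A$ with $S=-S$, $T=-T$ and $0\notin S\cup T$. The graph $\BC_A(S,Q,T)$ has vertices $u_i,v_i$ $(i\in A)$ and edges
\[
\{u_i,u_{i+s}\}\ (s\in S),\qquad \{v_i,v_{i+s}\}\ (s\in T),\qquad \{u_{i+\rho},v_i\}\ (\rho\in Q),
\]
called \emph{rim edges}, \emph{hub edges} and \emph{spokes}, respectively. For $A=\Z_n$ it is a \emph{bicirculant}, denoted by $\BC_n(S,Q,T)$. For non-zero $p,a,r\in A$, the graph
\[
R_A(p,a,r)=\BC_A(\{\pm p\},\{0,a\},\{\pm r\})
\]
is a \emph{Rose Window graph over $A$}.
\end{defi}

Wilson's graph $R_n(a,r)$ \cite{W1} is $R_{\Z_n}(1,a,r)$. The graphs $R_{\Z_n}(p,a,r)$ form one of the four classes of tetravalent bicirculants, see~\cite{DBPZ}. Disconnected and bipartite bicirculants (with $n\ge2$) are trivially unstable, so the following theorem is a complete classification.

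\begin{thm}\label{main}
Let $\G=\BC_n(S,Q,T)$ be connected, non-bipartite and regular of valency at most $4$. Then $\G$ is unstable if and only if it belongs to one of the families B1--B5 in Table~1.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
{\small
\begin{tabular}{|c|c|p{10.3cm}|}\hline
family & $n$ & conditions\\ \hline
B1 & $2m$ & for some unit $s\in\Z_n$, the set $sQ$ is a translate of $Q$ and $\{sS+m,\,sT+m\}=\{S,T\}$\\ \hline
B2 & $4m$ & $Q$ is a translate of $\{0,2m\}$\\ \hline
B3 & odd & $S=T=\{\pm p\}$ and $Q$ is a translate of $\{0,2dp\}$, where $d^2\equiv\pm1\pmod n$\\ \hline
B4 & $4m$ & $S=T$, and either $|S|=3$ or $Q$ is a translate of a $3$-element set $\{0,b,-b\}$\\ \hline
B5 & $12$ & $\{S,T\}=\{\{\pm1,6\},\{\pm5,6\}\}$\\ \hline
\end{tabular}}
\medskip
\caption{The unstable bicirculants of valency at most $4$.}
\end{table}

The graphs in B4 are the Cartesian products of a M\"obius ladder with $\K_2$, and they occur in~\cite{M}. The family B5 consists of one graph, the Nauru graph $\GP(12,5)$ with the long diagonals of its two $12$-cycles added.

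When $|Q|=2$ we do not need the group to be cyclic.

\begin{thm}\label{rose}
Let $A$ be a finite abelian group and let $\G=R_A(p,a,r)$ be connected and non-bipartite. Put $S=\{\pm p\}$ and $T=\{\pm r\}$. Then $\G$ is unstable if and only if one of the following holds.
\begin{enumerate}[{\rm (R1)}]
\item There are $\psi\in\aut(A)$ and an involution $c\in A$ such that $\psi(a)=\pm a$ and $\{\psi(S)+c,\,\psi(T)+c\}=\{S,T\}$.
\item $2a=0$ and $4$ divides $|A|$.
\item $r=\pm p$, and some $\psi\in\aut(A)$ satisfies $\psi(2p)=a$ and $\psi(a)=\pm2p$.
\end{enumerate}
\end{thm}

Conditions (R1) and B1 are analogues of Wilson's condition C.4 for circulants (see \cite{W2} and \cite[Proposition~3.7]{HMM1}), while (R2) and (R3) extend W1 and W3. The tetravalent graphs with $r=\pm p$ are abelian Cayley graphs, so their stability can also be read off from~\cite{M}. The case $A=\Z_n$, $p=1$ of Theorem~\ref{rose} gives back Wilson's conjecture, see Corollary~\ref{wilson}.

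The proof in~\cite{AKK} rests on the known automorphism groups of Rose Window graphs, the classification of the edge-transitive ones~\cite{KKM}, and computer checks. Our proof of Theorem~\ref{rose} uses none of these. We count closed walks of length $6$, and we treat one exceptional family by means of its eigenvalues. Larger valencies remain open, as do non-cyclic groups with other sets $S,Q,T$.

\section{Preliminaries}

Abelian groups are written additively. A function $f$ is \emph{$b$-periodic} if $f(g+b)=f(g)$ for all $g$. We write $\G\,\square\,\G'$ for the Cartesian product and put $\GP(n,k)=\BC_n(\{\pm1\},\{0\},\{\pm k\})$, where $1\le k<n/2$.

The following well-known criterion will be used without further reference.

\begin{prop}[{\rm see \cite[Section~3]{AKK}}]
Let $\G$ be connected and non-bipartite. Then $\cdc(\G)$ is connected, and $\G$ is stable if and only if $\beta$ is central in $\aut(\cdc(\G))$.
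\end{prop}

The next three results are needed only in Section~\ref{sec:bic}.

\begin{prop}[{\rm \cite{FGW}}]\label{FGW}
The graph $\GP(n,k)$ is edge-transitive if and only if $(n,k)$ is one of $(4,1)$, $(5,2)$, $(8,3)$, $(10,2)$, $(10,3)$, $(12,5)$ and $(24,5)$.
\end{prop}

\begin{prop}[{\rm \cite{QXZ}}]\label{QXZ}
A non-bipartite graph $\GP(n,k)$ is unstable if and only if $n$ and $k$ are even, and $k^2\equiv\pm1\pmod{n/2}$ or $n=4k$.
\end{prop}

\begin{prop}[{\rm \cite[Theorem~6.10]{HIK}}]\label{prod}
If $n\ge5$, then $\aut(\C_n\,\square\,\C_4)=\aut(\C_n)\times\aut(\C_4)$.
\end{prop}

Our first lemma is an elementary instance of the analysis of color-preserving maps of abelian Cayley graphs, cf.~\cite{AM,HKMM}.

\begin{lem}\label{sign}
Let $K,L$ be abelian groups, $b,c\in K$ and $b',c'\in L$. Suppose that $f\colon K\to L$ satisfies
\[
f(h+b)-f(h)=\alpha(h)b',\qquad f(h+c)-f(h)=\gamma(h)c',
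\]
where $\alpha\colon K\to\{\pm1\}$ is $b$-periodic and $\gamma\colon K\to\{\pm1\}$ is $c$-periodic. Take $\alpha=1$ if $2b'=0$, and $\gamma=1$ if $2c'=0$. Then on each coset of $\sg{b,c}$ one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item $\alpha$ and $\gamma$ are constant.
\item $\alpha(h+c)=-\alpha(h)$ and $\gamma(h+b)=-\gamma(h)$ throughout the coset, and $2b'=2c'$ is an involution.
\end{enumerate}
\end{lem}
\begin{proof}
Computing $f(h+b+c)-f(h)$ in two ways gives
\[
(\alpha(h+c)-\alpha(h))b'=(\gamma(h+b)-\gamma(h))c'.
\]
The left side is $b$-periodic and the right side is $c$-periodic, so their common value is constant on each coset. If it is $0$, then (i) holds. Otherwise both signs alternate as in (ii), and $2\alpha(h)b'=2\gamma(h)c'\ne0$. Replacing $h$ with $h+b$ changes the sign on the right only. Hence $4c'=0$ and $2b'=2c'$.
\end{proof}

\section{Canonical double covers of Rose Window graphs over abelian groups}

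In this section and the next we work under the following assumptions.

\begin{hypo}
$\G=R_A(p,a,r)$ is connected and non-bipartite, $X=\cdc(\G)$ and $G=\aut(X)$.
\end{hypo}

\subsection{Coordinates}
Let $H=A\times\Z_2$ and $t=(0,1)$. We regard $A$ as a subgroup of $H$, and call its elements \emph{even} and the other elements of $H$ \emph{odd}. Put
\[
x=p+t,\qquad y=r+t,\qquad z=a.
\]
Enlarge $H$ to an abelian group $\hat H=H\cup(H+w)$ by adjoining an element $w\notin H$ with $2w=z$. Identify $(u_i,j)$ with $(i,j)$, and $(v_i,j)$ with $(i,j+1)+w$. Then $X$ has vertex set $U\cup V$, where $U=H$ and $V=H+w$. Its rim edges, hub edges and spokes are
\[
\{g,g+x\}\ (g\in U),\qquad \{g,g+y\}\ (g\in V),\qquad \{g,g+w\}\ (g\in\hat H),
\]
and $\beta$ is the translation by $t$. As $X$ is connected, $H=\sg{x,y,z}$. For $h\in H$, the maps $g\mapsto h\pm g$ belong to $G$, and they form a group that is transitive on each of the three kinds of edges.

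We are free to change the sign of $x$ or of $y$, and also to interchange $x$ and $y$ (translate by $w$). None of this affects $\beta$ or (R1)--(R3).

Call $\phi\in\aut(H)$ \emph{admissible} if $\phi(z)=\pm z$ and $\phi$ fixes or interchanges the sets $\{\pm x\}$ and $\{\pm y\}$. Such a $\phi$ preserves parity, so it restricts to some $\psi\in\aut(A)$, and $\phi(t)=t+c$ with $c\in A$, $2c=0$. Therefore (R1) says exactly that some admissible automorphism moves $t$. Taking $\psi=1$ and $c=p-r$ or $c=2p$, we see that
\begin{equation}\label{eq:R1}
\text{(R1) holds if $2x=2y$ and $x\ne y$, or if $2x=2y$ is an involution.}
\end{equation}

\begin{lem}\label{suff}
Each of {\rm (R1)--(R3)} implies that $\G$ is unstable.
\end{lem}
\begin{proof}
(R1): Extend an admissible $\phi$ with $\phi(t)\ne t$ to $\hat H$ by putting $\phi(w)=\pm w$. Then $\phi$ or $g\mapsto\phi(g)+w$ is an automorphism of $X$, and it does not commute with $\beta$.

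(R2): One of $p,r$, say $p$, has even order modulo $\sg a$, so $t\notin\sg{x,z}$. Add $z$ to every vertex in $\sg{x,z}$ and fix all other vertices. Since $4w=0$, this is an automorphism of $X$. It moves $0$ and fixes $t$.

(R3): We may assume that $x=y$, so $X$ is the Cayley graph of $\hat H$ with connection set $\{\pm x,\pm w\}$. Now $A=\sg{2x,2w}$ has the four cosets $A$, $x+A$, $w+A$ and $x+w+A$. Thus $ix+jw=0$ forces $i$ and $j$ to be even. If $\psi(a)=2\epsilon p$, where $\epsilon=\pm1$, then applying $\psi$ gives $iw+\epsilon jx=0$. Hence $x\mapsto w$, $w\mapsto\epsilon x$ extends to an automorphism of $\hat H$, and so of $X$. It fixes $0$ and maps $t\in x+A$ into $w+A$.
\end{proof}

\subsection{Automorphisms preserving the spokes}

\begin{lem}\label{spokes}
If {\rm (R1)} and {\rm (R2)} fail, then every $\sigma\in G$ that preserves the set of spokes commutes with $\beta$.
\end{lem}
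\begin{proof}
By connectivity, $\sigma$ fixes or interchanges $U$ and $V$. Put $(x',y')=(x,y)$ or $(y,x)$ accordingly. There are functions $\xi,\eta,\zeta$ with values $\pm1$ such that
\begin{align*}
\sigma(g+x)-\sigma(g)&=\xi(g)x'&&(g\in U),\\
\sigma(g+y)-\sigma(g)&=\eta(g)y'&&(g\in V),\\
\sigma(g+w)-\sigma(g)&=\zeta(g)w&&(g\in\hat H).
\end{align*}
We take $\xi=1$ if $2x'=0$ and $\eta=1$ if $2y'=0$. Since $\sigma$ is injective, $\xi$, $\eta$ and $\zeta$ are $x$-, $y$- and $w$-periodic, respectively. In particular, $\sigma(g+z)-\sigma(g)=\zeta(g)z$.

\case{1} $2z=0$.

Then $\sigma$ commutes with the translation by $z$. As (R2) fails, $A=A_1\times\sg z$, where $k=|A_1|$ is odd. Thus $kx,ky\in\{t,t+z\}$, and
\[
\sigma(g+kx)=\sigma(g)+kx'\ \ (g\in U),\qquad \sigma(g+ky)=\sigma(g)+ky'\ \ (g\in V).
\]
If $kx'=kx$, then also $ky'=ky$, and $\sigma$ commutes with $\beta$.

Otherwise $x'=y$ and $kx+ky=z$. Then $H=\sg{x,y}$, and exactly one of $p,r$ lies in $A_1$. Let $f(h)$ be the image of $\sigma(h)-\sigma(0)$ in $H/\sg z$, for $h\in H$. Modulo $\sg z$, the increments of $f$ along $x$ and $y$ are $\xi(h)y$ and $\eta(h+w)x$. Since $2x,2y\in A_1$, Lemma~\ref{sign} shows that $f$ is a homomorphism, and it is onto. It induces an automorphism $\psi$ of $A_1$ that interchanges the $A_1$-components of $p$ and $r$ up to sign. Putting $\psi(a)=a$ and $c=a$ gives (R1), a contradiction.

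\case{2} $2z\ne0$.

Apply Lemma~\ref{sign} to $\sigma$ on $U$ with $(b,c)=(x,z)$, and on $V$ with $(b,c)=(y,z)$. By \eqref{eq:R1}, alternative (ii) cannot occur on both $U$ and $V$. By symmetry, assume that it does not occur on $V$. Then $\eta$ is $z$-periodic and $\zeta$ is $y$-periodic, whence
\[
\sigma(h+y)-\sigma(h)=\eta(h+w)y'\qquad(h\in U).
\]
Now Lemma~\ref{sign} with $(b,c)=(x,y)$ and \eqref{eq:R1} show that $\xi$ is $y$-periodic and $\eta$ is $x$-periodic. So $\eta$ is constant. Since $\xi$ and $\zeta$ are $y$-periodic, the same alternative holds on all cosets of $\sg{x,z}$ in $U$. If this is (i), then $\xi$ and $\zeta$ are constant, and we put $q(h)=0$ for all $h\in H$.

Suppose that it is (ii), so $\kappa=2x'=2z$ is an involution. Then $\sigma(2x)=\sigma(0)+\kappa=\sigma(2z)$, hence $2x=\kappa$, and $x'=x$ by \eqref{eq:R1}. The functions $\chi_1=\zeta/\zeta(0)$ and $\chi_2=\xi/\xi(0)$ are characters of $H$. Their values on $(x,y,z)$ are $(-1,1,1)$ and $(1,1,-1)$, respectively. Adding $\kappa$ to every $h$ with $\chi_i(h)=-1$ is an admissible automorphism of $H$: it negates $x$ (if $i=1$) or $z$ (if $i=2$) and fixes the other two generators. As (R1) fails, $\chi_1(t)=\chi_2(t)=1$. Put $q(h)=\kappa$ if $\chi_1(h)=\chi_2(h)=-1$, and $q(h)=0$ otherwise.

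Under either alternative, the map $\phi(h)=\sigma(h)-\sigma(0)-q(h)$ has the constant increments $\xi(0)x'$, $\eta(w)y'$ and $\zeta(0)z$ along $x$, $y$ and $z$. It is therefore an admissible automorphism of $H$, and so $\phi(t)=t$. As $q$ is $t$-periodic, $\sigma$ commutes with $\beta$ on $U$. As $\zeta$ is $t$-periodic, it does so on $V$ too.
\end{proof}

\subsection{Edge-transitive covers}

\begin{lem}\label{ET}
Suppose that $2x\ne0$, $2y\ne0$ and $G$ does not preserve the set of spokes. Then $X$ is arc-transitive, and after a change of signs of $x$ and $y$ one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $2x=2y$.
\item $4x=4y=2z=0$.
\item $z=3x-y=3y-x$.
\end{enumerate}
\end{lem}
\begin{proof}
The spokes share a $G$-orbit with, say, the rim edges. If the hub edges formed a separate orbit, then $V$ would be invariant, and so would the set of spokes. Thus $X$ is edge-transitive. It is arc-transitive because $g\mapsto x-g$ reverses an edge.

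We record a walk by the word formed by its steps, in the formal letters $x,y,w$ and their negatives $\bar x,\bar y,\bar w$. Closed walks are assumed not to backtrack, even at the initial vertex. A \emph{corner} is a path of length $2$. It has \emph{type $0$} if its word is a repeated letter, \emph{type $+$} if its word is $xw$, $wx$, $yw$, $wy$ or the negative of one of these, and \emph{type $-$} otherwise. At every vertex, the three types are the three ways to split the four edges into two pairs.

Let $P\le S_3$ be the group induced on these three pairings by a vertex stabilizer. A pairing fixed by $P$ extends to a $G$-invariant choice of a pairing at every vertex, which we call a \emph{system}. As $G$ contains the translations by $H$, a system has one type on $U$ and one type on $V$. We call its corners \emph{marked}.

If $P=1$, there are three systems, and one of them has both types $0$ or both types non-zero. If $|P|=2$, there is one system. The stabilizer then induces a $4$-cycle on the four neighbors, so $G$ is transitive on the unmarked corners. If $3$ divides $|P|$, then $X$ is $2$-arc-transitive. It therefore suffices to consider the four cases below. Note that
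\begin{equation}\label{eq:two}
\text{any two of the relations $z=\pm2x\pm2y$ imply $4x=0$, $4y=0$ or $2z=0$.}
\end{equation}

\case{1} There is a system with both types $0$.

Then $G$ permutes the rim, hub and spoke cycles transitively, so $x,y,w$ have the same order. Count the closed walks $s_1\cdots s_6$ that begin with a given marked $2$-arc and whose marked corners are exactly $s_1s_2$ and $s_4s_5$. By arc-transitivity the number does not depend on the $2$-arc. For $ww$ starting in $V$ there are at least two, namely $wwy\bar w\bar w\bar y$ and $ww\bar y\bar w\bar wy$. For $xx$ the walks have the form $xx(\pm w)(\pm y)^2(\pm w)$. If the two spokes have opposite signs in one of them, then (a) holds. Otherwise \eqref{eq:two} applies and gives (b).

\case{2} There is a system with both types non-zero.

After a change of signs, both types are $-$. Call the letters $x,y,w$ \emph{forward}. A corner is unmarked if and only if it consists of two forward letters or of two negatives of forward letters. Count the closed walks $s_1\cdots s_6$ in which $s_2$ is a given arc and whose marked corners are exactly $s_3s_4$ and $s_6s_1$. For a forward arc, these correspond to pairs of forward $3$-walks with the same ends, different first letters and different last letters, the first walk having the given middle arc.

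For a spoke from $U$ to $V$ we have the two pairs $(xww,wwx)$ and $(wwy,yww)$. For a rim arc the only candidates are
\[
(xxx,wyw),\quad(xxw,wyy),\quad(wxx,yyw),\quad(wxw,yyy).
\]
They require $3x=y+z$, $2x=2y$, $2x=2y$ and $x+z=3y$, respectively. At least two must occur, so (a) or (c) holds.

\case{3} $|P|=2$ and exactly one type of the system is $0$.

We may assume that the type is $0$ on $U$ and $-$ on $V$. Every unmarked $2$-arc begins the same number $k$ of closed $6$-walks without marked corners. The walk $wwx\bar w\bar w\bar x$ shows that $k>0$. Such a walk uses exactly one rim edge on each visit to $U$. If it begins with $wy$, then it begins with $wy^jw(\pm x)$ for some $j\ge1$. A further visit to $V$ and $U$ would need three more letters, so the walk is $wy^3w(\pm x)$. Each of these $k$ words has two cyclic shifts beginning with $yy$. Hence $k\ge2k$, a contradiction.

\case{4} $X$ is $2$-arc-transitive.

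Suppose first that $X$ has a $4$-cycle. The $4$-cycles through $xx$ come from the relations $4x=0$ and $z=\pm2x$. Those through a corner $ww$ centered in $V$ come from $2z=0$ and $z=\pm2x$. Comparing their numbers shows that $4x=0$ if and only if $2z=0$, and the same is true with $y$ in place of $x$. So either (b) holds, or $z=\pm2x$ and $z=\pm2y$, which gives (a).

Now suppose that $X$ has no $4$-cycle and that $2x\ne\pm2y$. Every corner lies in the same number $\lambda$ of hexagons, and one third of all corners have type $0$. So a hexagon has, on average, four corners of non-zero type. A hexagon has an even number of spokes, hence at most two maximal runs of other edges, and at most four corners of non-zero type. Therefore every hexagon has exactly two such runs.

In particular, $6x$, $6y$, $2z\pm2x$ and $2z\pm2y$ are non-zero, since $x^6$, $y^6$, $(\pm x)^2w^4$ and $(\pm y)^2w^4$ are not hexagons. Up to the signs of the letters, the hexagons have the shapes
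\[
x^iwy^{4-i}w\ \ (1\le i\le3),\qquad xw^2xw^2,\qquad yw^2yw^2,\qquad xwyw^3,\qquad xw^3yw.
\]
Those of the second and third shapes are just $xww\bar x\bar w\bar w$ and $yww\bar y\bar w\bar w$. In the last two shapes all spokes have the same sign, because $z=\pm x\pm y$ would give a $4$-cycle. Let the symbols below denote the numbers of choices of signs for which the corresponding relations hold:
\[
\begin{array}{lll}
B_x\colon\ 3x\pm y=0,\quad & E_x\colon\ z\pm3x\pm y=0,\quad & F\colon\ z\pm2x\pm2y=0,\\
B_y\colon\ 3y\pm x=0, & E_y\colon\ z\pm x\pm3y=0, & J\colon\ 2z\pm x\pm y=0.
\end{array}
\]
A superscript $\epsilon=\pm$ restricts the count to relations in which $x$ has the sign $\epsilon$. Counting the hexagons through $ww$, $xx$, $yy$ and $(\epsilon x)w$ gives
\begin{align}
\lambda&=2+2J=4B_x+2E_x+F=4B_y+2E_y+F,\label{eq:l1}\\
\lambda&=1+B_x+B_y+E_x^\epsilon+E_y^\epsilon+F^\epsilon+2J^\epsilon.\label{eq:l2}
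\end{align}
By \eqref{eq:two}, $F\le1$, and so $F=0$ by \eqref{eq:l1}. Also $E_x,E_y\le1$, since $6x$, $6y$ and $2z$ are non-zero. Thus \eqref{eq:l1} gives $E_x=E_y\equiv1+J\pmod2$, and \eqref{eq:l2} gives
\[
(E_x^+-E_x^-)+(E_y^+-E_y^-)=2(J^--J^+).
\]
If $E_x=E_y=0$, then $J$ is odd and the right side is non-zero, which is impossible. Hence $E_x=E_y=1$, $J$ is even, and the right side is divisible by $4$. So $x$ has opposite signs in the relations counted by $E_x$ and $E_y$. By symmetry, so has $y$. After a change of signs these two relations are (c).
\end{proof}

\subsection{The exceptional relations}
The relations in (c) are satisfied by the covers of Wilson's edge-transitive graphs $R_{12m}(3m\pm2,3m\mp1)$ with $m$ odd, see~\cite{W1}.

\begin{lem}\label{spectral}
If $z=3x-y=3y-x$ and $2x\ne2y$, then $\G$ is stable.
\end{lem}
\begin{proof}
The even element $\delta=y-x$ has order $4$, and $z=2x-\delta$. Since $t\in H=\sg{x,\delta}$, the order $l$ of $p$ modulo $\sg\delta$ is odd. One of $lp$ and $lr=lp+l\delta$ lies in $\sg{2\delta}$, so by symmetry we may assume that $2lp=0$. Then
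\[
H=\sg x\times\sg\delta\cong\Z_{2l}\times\Z_4,\qquad t\in\{lx,\,lx+2\delta\}.
\]

The space of complex functions on $\hat H$ is the direct sum, over the characters $\chi$ of $H$, of the planes
\[
W_\chi=\{f: f(g+h)=\chi(h)f(g)\text{ for all }g\in\hat H,\ h\in H\}.
\]
In the coordinates $(f(0),f(w))$, the adjacency operator of $X$ acts on $W_\chi$ by the matrix
\[
\begin{pmatrix}\chi(x)+\chi(-x)&1+\chi(-z)\\ 1+\chi(z)&\chi(y)+\chi(-y)\end{pmatrix}.
\]
Put $\theta=\chi(x)$, $\omega=e^{2\pi i/3}$ and $\F=\mathbb Q(e^{2\pi i/(3l)})$. Then $\theta,\omega\in\F$, whereas $i\notin\F$ because $3l$ is odd.

If $\chi(\delta)=1$, the eigenvalues are $0$ and $2(\theta+\bar\theta)$. If $\chi(\delta)=-1$, they are $\pm2$. All of these lie in $\F$. If $\chi(\delta)=i$, the trace is $(1+i)\theta+(1-i)\bar\theta$ and the determinant is $2i(\theta^2-\bar\theta^2)-2$, so the eigenvalues are
\[
\lambda=-(\nu+\bar\nu)-i(\nu-\bar\nu),\qquad \nu\in\{\theta\omega,\theta\bar\omega\}.
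\]
Here $\lambda\in\F$ only if $\nu=\pm1$. Moreover, $\lambda$ determines $\nu$. Hence it determines $\chi(lx)=\nu^{3l}$ and, as $\chi(2\delta)=-1$, also $\chi(t)$. The characters with $\chi(\delta)=-i$ are the conjugates of these, with the same eigenvalues and the same value at $t$.

It follows that $\beta$ acts as a scalar on every eigenspace whose eigenvalue is outside $\F$. Let $W$ be the sum of these eigenspaces. They are $G$-invariant, so
\[
f(\sigma(g+t))=f(\sigma(g)+t)\qquad(f\in W,\ \sigma\in G,\ g\in\hat H).
\]
It remains to show that $W$ separates the vertices of $X$.

If $\chi(\delta)=i$ and $\theta=1$, then $W_\chi\subseteq W$. This separates each vertex of $U$ from each vertex of $V$. Next let $0\ne h\in H$, and choose $\chi$ with $\chi(\delta)=i$ and $\chi(h)\ne1$. At least one of the two values of $\nu$ differs from $\pm1$, so $W$ contains an eigenvector $f\in W_\chi$. As $\chi(z)=-i\theta^2\ne-1$, both coordinates of $f$ are non-zero. Hence $f(g+h)\ne f(g)$ for all $g$.
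\end{proof}

\section{Proof of Theorem~\ref{rose}}

By Lemma~\ref{suff}, only necessity remains. Assume that (R1)--(R3) all fail and that some $\sigma\in G$ does not commute with $\beta$. By Lemma~\ref{spokes}, $\sigma$ does not preserve the set of spokes. Thus the vertices in $U$ and $V$ have the same valency.

If this valency is $3$, then $2x=2y=0$, and $x=y$ by \eqref{eq:R1}. Then $\hat H=\sg w\times\sg x$, and $X$ is a prism over an even cycle. Since $p$ is the involution of $A=\sg z$, the map $\beta$ sends every vertex to the unique vertex farthest from it. So $\beta$ is central, a contradiction.

Hence Lemma~\ref{ET} applies. Its case (b) implies (R2). In case (c), Lemma~\ref{spectral} forces $2x=2y$. So $2x=2y$ in any event, and \eqref{eq:R1} gives $x=y$ and $4x\ne0$. Also $z\ne\pm2x$, for otherwise (R3) holds with $\psi=\pm1$.

Now $X$ is the Cayley graph of $\hat H$ with connection set $\{\pm x,\pm w\}$. Every corner of non-zero type lies in exactly one $4$-cycle, the corner $xx$ lies in none, and $ww$ lies in one only if $2z=0$. By edge-transitivity, $2z\ne0$. Thus the corners of type $0$ are precisely those that lie in no $4$-cycle, and $G$ permutes the cycles formed by them.

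Every vertex lies on two of these cycles, one with step $x$ and one with step $w$. By connectivity, $\sigma$ interchanges the two kinds. Lemma~\ref{sign}, with $(b,c,b',c')=(x,w,w,x)$, shows that $\phi=\sigma-\sigma(0)$ is an automorphism of $\hat H$ with $\phi(x)=\pm w$ and $\phi(w)=\pm x$. The restriction of $\phi$ or $-\phi$ to $A=\sg{2x,2w}$ satisfies (R3). This contradiction completes the proof. \qed

\begin{cor}\label{wilson}
A non-bipartite graph $R_n(a,r)$ is unstable if and only if one of the following holds, the equations being read in $\Z_n$.
\begin{enumerate}[{\rm (i)}]
\item $n$ is odd, $r=\pm1$, and $a=2d$ with $d^2=\pm1$.
\item $4\mid n$ and $a=n/2$.
\item $8\mid n$, $r=\pm n/4$ and $a$ is even.
\item $n\equiv4\pmod8$, $a=\pm n/4$ and $r$ is odd.
\item $n$ is even, and $s=r+n/2$ satisfies $s^2=\pm1$ and $sa=\pm a$.
\end{enumerate}
\end{cor}
\begin{proof}
Conditions (R3) and (R2) become (i) and (ii), respectively. In (R1) we have $n=2m$, $c=m$, and $\psi$ is multiplication by a unit $s$. Up to sign, $s=m+1$ or $s=m+r$, according as $S$ and $T$ are fixed or interchanged. In the second case $sr+m=s^2$, which gives (v).

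In the first case $m$ is even, and the conditions are $a+ma=\pm a$ and $r+m(r+1)=\pm r$. They say that $a$ is even or $2a=m$, and that $r$ is odd or $2r=m$. If $a$ is even, then $r$ is even because the graph is not bipartite, and we get (iii). If $a$ is odd, then $m/2$ is odd, so $r$ is odd, and we get (iv).
\end{proof}

In the notation of~\cite{AKK}, conditions (i)--(iv) correspond to W3, W1, W5 and W6. Condition (v) takes the place of the five families W2, W4, W7, W8 and W9.

\section{Proof of Theorem~\ref{main}}\label{sec:bic}

Let $\G=\BC_n(S,Q,T)$ be as in the theorem. We may translate $Q$, interchange $S$ and $T$ (replacing $Q$ with $-Q$), and multiply all subscripts by a unit. Since $\G$ is regular, connected and non-bipartite, $|S|=|T|\ge1$ and $|Q|\ge1$. The case $|S|=|Q|=1$ gives only the bipartite graph $\C_4$.

If $|Q|=2$, then $\G=R_{\Z_n}(p,a,r)$, and Theorem~\ref{rose} applies. Conditions (R1) and (R2) become B1 and B2. In (R3) the map $\psi$ is multiplication by a unit $d$, and $\Z_n=\sg{2p,a}=\sg{2p}$. Hence (R3) is equivalent to B3.

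We are left with $(|S|,|Q|)=(2,1)$, $(3,1)$ and $(1,3)$.

\subsection{One spoke and valency three}
For a finite abelian group $K=\sg{x,y}$ with $2x\ne0$ and $2y\ne0$, put $I_K(x,y)=\BC_K(\{\pm x\},\{0\},\{\pm y\})$. Part (iii) below adapts the count of $8$-cycles in~\cite{FGW}.

\begin{lem}\label{I}
Let $\Sigma=I_K(x,y)$.
\begin{enumerate}[{\rm (i)}]
\item Unless $2x=2y$ is an involution, every automorphism of $\Sigma$ preserving the set of spokes acts on the subscripts as $h\mapsto\phi(h)+h_0$, where $\phi\in\aut(K)$ fixes or interchanges $\{\pm x\}$ and $\{\pm y\}$.
\item If $\Sigma$ is not edge-transitive, then $\aut(\Sigma)$ preserves the set of spokes.
\item Suppose that there are coprime $d,e>1$ such that $ix+jy=0$ implies $d\mid i$ and $e\mid j$. Then $\Sigma$ is not edge-transitive.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lemma~\ref{sign}, and (ii) is proved as at the beginning of the proof of Lemma~\ref{ET}.

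For (iii), consider the non-backtracking closed walks of length $8$. One with two spokes gives $ix+jy=0$ with $ij\ne0$ and $|i|+|j|=6$, contrary to the assumption. One with four spokes gives $ix+jy=0$ with $i,j\in\{0,\pm2\}$, which forces $i=j=0$. Therefore each spoke arc begins exactly four such walks. Each rim arc begins two, and one more if $8x=0$.
\end{proof}

If neither $p$ nor $r$ is a unit and $\sg{p,r}=\Z_n$, then (iii) applies to $I_{\Z_n}(p,r)$ with $d=\gcd(r,n)$ and $e=\gcd(p,n)$.

\begin{lem}\label{cubic}
If $(|S|,|Q|)=(2,1)$, then $\G$ is unstable if and only if it is in B1.
\end{lem}
\begin{proof}
We have $\G=I_{\Z_n}(p,r)$ and $\cdc(\G)=I_H(x,y)$, where $H=\Z_n\times\Z_2$, $x=p+t$ and $y=r+t$ as before. Condition B1 says that some $\phi\in\aut(H)$ fixes or interchanges $\{\pm x\}$ and $\{\pm y\}$ and moves $t$. Such a $\phi$ gives an automorphism of $\cdc(\G)$ that does not commute with $\beta$.

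Conversely, let $\G$ be unstable. If $2x=2y$ is an involution, then B1 holds with $s=1$, so assume otherwise. If neither $p$ nor $r$ is a unit, then Lemma~\ref{I}(iii) applies to $I_H(x,y)$ with the above $d$ and $e$, and B1 follows from (i) and (ii).

In the remaining case we may assume that $\G=\GP(n,k)$. By Proposition~\ref{QXZ}, $n=2m$ and $k$ is even. If $k^2\equiv\pm1\pmod m$, then $m$ is odd and B1 holds with $s=k+m$. If $n=4k$, then B1 holds with $s=m+1$.
\end{proof}

\subsection{Bicirculants containing the long diagonals}
For the rest of the paper we assume the following.

\begin{hypo}
$(|S|,|Q|)=(3,1)$ or $(1,3)$, so that $n=2m$ and $m\in S\cap T$. Furthermore, $\tau$ is the permutation adding $m$ to all subscripts, and $\Delta$ is the cubic graph
\[
\Delta=\BC_n\big((S+m)\setminus\{0\},\ Q+m,\ (T+m)\setminus\{0\}\big).
\]
\end{hypo}

None of B1--B3 can hold here. Let $Y$ be the graph on $\vertex(\Delta)\times\Z_2$ in which $(g,0)$ and $(g',1)$ are joined if $g$ and $g'$ are equal or adjacent in $\Delta$. The map $(g,j)\mapsto(\tau^j(g),j)$ is an isomorphism from $\cdc(\G)$ to $Y$, and it turns $\beta$ into
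\[
\beta'\colon(g,j)\mapsto(\tau(g),j+1).
\]
In particular, $\Delta$ is connected. We call $\G$ \emph{prismatic} if $|S|=3$ and $S=T$, or if $|Q|=3$ and $Q$ is a translate of $\{0,b,-b\}$ for some $b$.

\begin{lem}\label{prism}
A prismatic graph $\G$ is unstable if and only if $m$ is even, that is, if and only if it is in B4.
\end{lem}
\begin{proof}
After normalizing, $\Delta$ is $I_{\Z_n}(1,1)$ or $\BC_n(\emptyset,\{0,\pm1\},\emptyset)$. In both cases $\Delta\cong\C_n\,\square\,\K_2$, with vertex set $\Z_n\times\Z_2$. In the first case $\tau$ is the translation by $(m,0)$. In the second case the isomorphism is $u_i\mapsto(i,i)$, $v_i\mapsto(i,i+1)$, and $\tau$ is the translation by $(m,m)$.

The map $((i,k),j)\mapsto(i,k,i+k+j)$ identifies $Y$ with $\C_n\,\square\,\K_2\,\square\,\K_2$. It turns $\beta'$ into the translation by $(m,0,m+1)$ or $(m,m,1)$, respectively. If $m$ is even, this does not commute with the interchange of the last two coordinates. If $m$ is odd, then $n\ge6$, and the translation is central by Proposition~\ref{prod}.
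\end{proof}

\begin{lem}\label{reduce}
A non-prismatic graph $\G$ is stable if and only if $\tau$ is central in $\aut(\Delta)$.
\end{lem}
\begin{proof}
We first show that every edge of $\Delta$ lies in at most one cycle of length at most $4$. If $|Q|=1$, then every such cycle is a rim or hub cycle, because $S\ne T$. If $Q=\{\rho_1,\rho_2,\rho_3\}$, then $\Delta$ is bipartite, and a $4$-cycle requires $2\rho_i=\rho_j+\rho_k$ or $\rho_i-\rho_j=m$, with $i,j,k$ distinct. The first relation would make $\G$ prismatic, and the second holds for at most one pair $\{i,j\}$.

Now count the $4$-cycles of $Y$. The edge $\{(g,0),(g,1)\}$ lies in $3+2k$ of them, where $k$ is the number of triangles of $\Delta$ through $g$. An edge of $Y$ above an edge of $\Delta$ that is in $k_3$ triangles and $k_4$ quadrangles lies in $1+3k_3+k_4\in\{1,2,4\}$ of them. So the edges $\{(g,0),(g,1)\}$ form an invariant matching. Since $Y$ is connected and bipartite, it follows that $\aut(Y)=\aut(\Delta)\times\Z_2$. The lemma follows from the form of $\beta'$.
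\end{proof}

\begin{lem}\label{onespoke}
If $\G$ is non-prismatic and $|Q|=1$, then $\tau$ is central in $\aut(\Delta)$ if and only if $\G$ is not in B5.
\end{lem}
\begin{proof}
Here $\Delta=I_{\Z_n}(p',r')$ with $r'\ne\pm p'$, so $p'$ and $r'$ do not both have order $4$. If $\Delta$ is not edge-transitive, then $\tau$ is central by Lemma~\ref{I}(i) and (ii), since every automorphism of $\Z_n$ fixes $m$. Otherwise, by Lemma~\ref{I}(iii) and Proposition~\ref{FGW}, we may assume that $\Delta=\GP(n,k)$ with
\[
(n,k)\in\{(8,3),(10,2),(10,3),(24,5),(12,5)\}.
\]
In the first three graphs $\tau$ sends each vertex to the unique vertex farthest from it, so $\tau$ is central.

In $\GP(24,5)$ the distances from $u_0$ to $u_1,\dots,u_{12}$ are
\[
1,\,2,\,3,\,4,\,3,\,4,\,5,\,6,\,5,\,4,\,5,\,6,
\]
and every $v_i$ is within distance $5$ of $u_0$. Thus the vertices at distance $6$ from $u_0$ are $u_8$, $u_{12}$ and $u_{16}$. Only $u_{12}=\tau(u_0)$ is at distance $4$ from the other two. The rotations and the automorphism $u_i\leftrightarrow v_{5i}$ commute with $\tau$, so this description of $\tau$ is valid at every vertex. Hence $\tau$ is central.

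Finally, $(n,k)=(12,5)$ corresponds exactly to B5. If $\tau$ were central, then the quotient $\GP(12,5)/\sg\tau\cong\GP(6,1)$ would be edge-transitive, contrary to Proposition~\ref{FGW}.
\end{proof}

\begin{lem}\label{threespokes}
If $\G$ is non-prismatic and $|Q|=3$, then $\tau$ is central in $\aut(\Delta)$.
\end{lem}
\begin{proof}
Write $Q+m=\{\rho_1,\rho_2,\rho_3\}$, and give the edge $\{u_{h+\rho_i},v_h\}$ the color $i$. If $\Delta$ has a $4$-cycle, then the proof of Lemma~\ref{reduce} shows that each vertex $g$ lies on exactly one, and that $\tau(g)$ is opposite to $g$ on it. So assume that there is no $4$-cycle.

By connectivity we may assume that $\rho_1\equiv\rho_2\not\equiv\rho_3\pmod2$. With $\{i,j,k\}=\{1,2,3\}$, the possible color sequences of a hexagon are
\[
ijkijk,\qquad ijijij,\qquad ijijik,\qquad ijikjk.
\]
The first always gives a closed walk. The others require $3\rho_i=3\rho_j$, $3\rho_i=2\rho_j+\rho_k$ and $2\rho_i=2\rho_k$, respectively. The last relation would give a $4$-cycle. By parity, the only ones that can hold are
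\[
3\rho_1=3\rho_2,\qquad 3\rho_1=2\rho_3+\rho_2,\qquad 3\rho_2=2\rho_3+\rho_1.
\]

Suppose that the second and third of these both hold, and translate so that $\rho_3=0$. Then $\rho_2=3\rho_1$ and $8\rho_1=0$, so $n$ divides $8$. The six differences $\rho_i-\rho_j$ are distinct, so $n=8$, and they are all elements of $\Z_8$ except $0$ and $4$. Thus $\tau(g)$ is the only vertex in the bipart of $g$ at distance greater than $2$ from $g$, and $\tau$ is central.

Otherwise we may assume that $3\rho_2\ne2\rho_3+\rho_1$. Call a cycle \emph{special} if its length is divisible by $4$ and none of its subpaths of length $3$ lies in a hexagon. This notion is invariant under $\aut(\Delta)$. Every path with three different colors lies in a hexagon, so a special cycle uses only two colors $i$ and $j$. Its length is twice the order of $\rho_i-\rho_j$, so this order is even, and $\tau$ maps each vertex of the cycle to the opposite one.

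The cycles with colors $2$ and $3$ are special, because $\rho_2-\rho_3$ is odd and no hexagon contains a path colored $232$ or $323$. Every vertex lies on one of them. Therefore $\tau$ is central.
\end{proof}

Lemma~\ref{cubic} and Lemmas~\ref{prism}--\ref{threespokes} complete the proof of Theorem~\ref{main}.

\end{document}
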